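\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rank}
\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\del}{\backslash}

\title[Gluing representations around a projective geometry minor]{Gluing matroid representations around a projective geometry minor}
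\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geelen and Kapadia conjectured that a vertically $4$-connected matroid with a $\PG(2,q)$-minor and no $U_{2,q+2}$-minor is $\F_q$-representable. We show that this is false for every $q\ge3$, and that for $q\ge4$ almost all such matroids are non-representable. We also prove that representations of single-element minors can be glued around a projective geometry minor. It follows that no excluded minor for $\F_q$-representability has a $\PG(3,q)$-minor, and that none of rank less than $q^2-3$ has a $\PG(2,q)$-minor.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{projective geometry} $\PG(d,q)$ is the largest simple matroid of rank $d+1$ that is representable over the finite field $\F_q$. Geelen and Whittle \cite{GW} proved that a $3$-connected $\F_q$-representable matroid with a $\PG(2,q)$-minor has only one $\F_q$-representation, up to rescaling and field automorphisms. Two conjectures predict that such a minor also helps to force the \emph{existence} of a representation:
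\begin{enumerate}
\item (Geelen--Kapadia \cite[Conjecture 1.3]{GKlarge}) A vertically $4$-connected matroid with a $\PG(2,q)$-minor and no $U_{2,q+2}$-minor is $\F_q$-representable.
\item (Geelen--Gerards--Whittle \cite{GGW}) No excluded minor for $\F_q$-representability has a $\PG(2,q)$-minor.
\end{enumerate}
Both statements are known when the plane is a restriction \cite{GKmod}. With $\PG(2,q)$ replaced by $\PG(d,q)$ for a large $d$ depending on $q$, the second is the main theorem of \cite{GGW}, and the first is known for matroids that are representable over some field \cite{GKlarge}.

Our method resembles that of Baker, Lorscheid, Walsh, and Zhang \cite{BLWZ}, whose results on direct sums and $2$-sums we use. They compare hyperplane functions along modular triples, and in this way identify the representations of a generalized parallel connection with compatible pairs of representations of its two pieces. We glue pieces that overlap in a projective geometry minor instead of a modular flat. The uniqueness half of the gluing leads to counterexamples to the first conjecture. The existence half proves the second conjecture in dimension $3$, and in dimension $2$ under a rank hypothesis.

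\medskip

We begin with the first conjecture, which we settle for every $q$. A matroid is \emph{round} if its ground set is not the union of two non-spanning sets. A round matroid is vertically $k$-connected for every $k$, and a $k$-connected matroid is vertically $k$-connected.

\begin{thmA}\label{thmA}
The Geelen--Kapadia conjecture holds if and only if $q=2$. More precisely, let $d,k\ge2$.
\begin{enumerate}
\item If $q\ge3$, there is a round matroid with a $\PG(d,q)$-minor and no $U_{2,q+2}$- or $U_{q,q+2}$-minor that is not representable over any field.
\item If $q\ge4$ and $n$ is large, there are at least $2^{2^{\sqrt n}}$ matroids on $\{1,\dots,n\}$ that are $k$-connected, have a $\PG(d,q)$-minor, and have no $U_{2,q+2}$- or $U_{q,q+2}$-minor. The proportion of such matroids that are representable over some field tends to $0$.
\end{enumerate}
\end{thmA}

Thus the conjecture cannot be repaired by asking for more connectivity or a larger geometry. Theorem~\ref{thmA} is proved in Section~\ref{sec:GK}. Our positive result is the following gluing theorem, proved in Section~\ref{sec:glue}.

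\begin{thmA}\label{thmB}
Let $q\ge4$, let $M$ be a $3$-connected matroid, and let $T$ be the ground set of a $\PG(d,q)$-minor of $M$. Suppose that either:
\begin{enumerate}
\item $d=3$, and $M\del e$ and $M/e$ are $\F_q$-representable for all $e\in T$; or
\item $d=2$, $r_M(T)\le q^2-4$, and $M\del e$ is $\F_q$-representable for all $e\in T$.
\end{enumerate}
Then $M$ is $\F_q$-representable.
\end{thmA}

Part (2) is false without a bound on $r_M(T)$; see Remark~\ref{rem:sharp}. For excluded minors we obtain:

\begin{corA}\label{corC}
Let $q$ be a prime power and let $M$ be an excluded minor for $\F_q$-representability. Then $M$ has no $\PG(3,q)$-minor. If $M$ has a $\PG(2,q)$-minor with ground set $T$, then $r_M(T)\ge q^2-3$.
\end{corA}

The first assertion replaces the $q$-dependent dimension in \cite{GGW} by $3$. The second extends the case $r_M(T)=3$, treated in \cite{GKmod}.

\begin{rem*}
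Corollary~\ref{corC} does not prove the Geelen--Gerards--Whittle conjecture in full. The case in which the $q^2+q+1$ elements of the plane have rank at least $q^2-3$ in $M$ remains open.
\end{rem*}

\begin{rem*}
The principle that an excluded minor has few elements which can be both deleted and contracted while keeping a stabilizer underlies \cite{GGW}, and was made sharp by Brettell, Clark, Oxley, Semple, and Whittle \cite{BCOSW}. Those arguments need a pair of elements whose removal preserves connectivity. We avoid this by assembling a representation from its restrictions to small minors, a device that Kalantari and Khazaei \cite{KK} use for entropic matroids. Our counterexamples reverse the circuit-hyperplane relaxation used in \cite[Section 2]{GKlarge}. The count in Theorem~\ref{thmA}~(2) adapts to high connectivity the familiar construction of many matroids from one spike; cf.~\cite{Geelen}.
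\end{rem*}

\section{Background on foundations and connectivity}

We follow \cite{Oxley} for matroid terminology. The connectivity function $\lambda_M(Y)=r(Y)+r(E(M)-Y)-r(M)$ is symmetric and submodular, and it does not increase on passing to a minor. If $M'$ is $M\del u$ or $M/u$ and $Y\subseteq E(M')$, then $\lambda_M(Y\cup u)\le\lambda_{M'}(Y)+1$.

\subsection{Representations and foundations}

For a field $K$, let $\cX_M(K)$ be the set of $K$-matrices representing $M$, modulo row operations and column scalings. We call its elements \emph{representations}, and write $\cX_M$ for $\cX_M(\F_q)$. The \emph{foundation} of $M$ is a pasture $F_M$ with $\cX_M(K)=\Hom(F_M,K)$ for every $K$ \cite{BL}. The foundation of $\PG(2,q)$ is $\F_q$ \cite[Section 3.5]{BLZ}. Hence every $K$-representation of $\PG(2,q)$ is the image of a fixed $\F_q$-representation under an embedding $\F_q\to K$.

For each hyperplane $H$, the row space of a representing matrix contains a \emph{hyperplane function} $f_H$ with zero set $H$, unique up to a scalar. Three distinct hyperplanes through a common flat of corank $2$ form a \emph{modular triple}. Each of their three functions is a linear combination of the other two.

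An \emph{embedded minor} is a minor $W=M\del I/J$ together with the coindependent set $I$ and the independent set $J$. We say that $W$ \emph{deletes} the elements of $I$ and \emph{contracts} those of $J$. Each $\sigma\in\cX_M(K)$ has a restriction $\sigma|W\in\cX_W(K)$. We will use three known results.

\begin{thm}[{\cite[Theorems 3.1 and 4.2]{BLWZ}}]\label{thm:sum}
If $X$ is the direct sum or the $2$-sum of $X_1$ and $X_2$, then $F_X\cong F_{X_1}\otimes F_{X_2}$. Thus there is a bijection $\cX_X\to\cX_{X_1}\times\cX_{X_2}$, which we write as $\sigma\mapsto(\sigma_1,\sigma_2)$.
\end{thm}

For a $2$-sum, $\sigma_i$ consists of the vectors on the $i$-th side together with a vector, assigned to the basepoint, that spans the intersection of the spans of the two sides.

Call an embedded minor \emph{special} if it is isomorphic to $U_{2,4}$, $U_{2,5}$, $U_{3,5}$, a single-element series or parallel extension of $U_{2,4}$, $U_{2,4}\oplus U_{1,2}$, $F_7$, or $F_7^*$.

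\begin{thm}[{\cite[Theorem B]{BLZ}}]\label{thm:colim}
The foundation of $M$ is the colimit of the foundations of its special embedded minors.
\end{thm}

A special matroid that is a proper minor of another is isomorphic to $U_{2,4}$. Theorem~\ref{thm:colim} therefore has the following consequence. Suppose that we are given $x_W\in\cX_W$ for each embedded $U_{2,4}$-minor $W$ of $M$, and that each special $V$ has an $\F_q$-representation restricting to $x_W$ on every embedded $U_{2,4}$-minor $W$ of $V$. Then $M$ is $\F_q$-representable.

A matroid $G$ \emph{stabilizes} $M$ over $K$ if the map $\cX_M(K)\to\cX_{G'}(K)$ is injective for every embedded minor $G'\cong G$.

\begin{thm}[Whittle \cite{Whittle}; see {\cite[Theorem 3.10]{PvZ}}]\label{thm:whittle}
Let $M$ and $G$ be $3$-connected. If $G$ does not stabilize $M$ over $K$, then $M$ has a $3$-connected minor $M'$ that $G$ does not stabilize, such that $G$ is isomorphic to $M'\del y$, $M'/x$, or $M'/x\del y$ for some elements $x,y$.
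\end{thm}

\subsection{Linked minors}

A \emph{cut} of a matroid $X$ is a set $Y$ with $\lambda_X(Y)\le1$. An embedded minor is \emph{solid} if it is $3$-connected and has at least four elements. If $W$ is solid and $Y$ is a cut, then exactly one of $Y$ and $E(X)-Y$ contains all but at most one element of $W$. We say that $W$ \emph{lies in} that set.

\begin{df}
Two solid minors are \emph{linked in $X$} if they lie on the same side of every cut of $X$.
\end{df}

This is an equivalence relation. Solid minors with three common elements are linked, and minors linked in an embedded minor of $X$ are linked in $X$.

\begin{prop}\label{prop:linked}
Let $\cC$ be an equivalence class of solid minors of $X$, and let $\sigma,\sigma'\in\cX_X$.
\begin{enumerate}
\item Some $\tau\in\cX_X$ agrees with $\sigma'$ on the members of $\cC$ and with $\sigma$ on all other solid minors.
\item Suppose that $G\in\cC$ stabilizes every $3$-connected $\F_q$-representable matroid over $\F_q$. If $\sigma|G=\sigma'|G$, then $\sigma|W=\sigma'|W$ for all $W\in\cC$.
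\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|E(X)|$. If $X$ is $3$-connected, then all solid minors are linked and both assertions are immediate. Otherwise $X$ is a direct sum or a $2$-sum of smaller matroids $X_1$ and $X_2$, with sides $Y_1$ and $Y_2$. We treat the $2$-sum, with basepoint $p$. For a direct sum, omit all references to $p$.

Let $W=X\del I/J$ be a solid minor lying in $Y_1$. We define an embedded minor $\overline W\cong W$ of $X_1$. It contracts $J\cap Y_1$ and deletes $I\cap Y_1$. If $E(W)\subseteq Y_1$, then it contracts $p$ when $J\cap Y_2$ spans $p$ in $X_2$, and deletes $p$ otherwise. If $E(W)\cap Y_2=\{y\}$, then it keeps $p$ in place of $y$. In the latter case $y$ is neither a loop nor a coloop of $W$, so modulo the span of $J\cap Y_2$ the vector of $y$ is a nonzero multiple of that of $p$. In either case $\sigma|W=\sigma_1|\overline W$ for every $\sigma$. The definition for $Y_2$ is symmetric.

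Two solid minors $W,W'$ lying in $Y_1$ are linked in $X$ if and only if $\overline W,\overline W{}'$ are linked in $X_1$. Indeed, suppose that a cut of $X_1$ separates $\overline W$ from $\overline W{}'$. Its side avoiding $p$ is then a cut of $X$ separating $W$ from $W'$. Conversely, let $Y$ be a cut of $X$ in which $W$ lies and $W'$ does not. Since $X_1$ is isomorphic to a minor of $X$ by a map fixing $Y_1$, there is a cut $\overline Y$ of $X_1$ with $\overline Y\cap Y_1=Y\cap Y_1$. It contains at least two elements of $\overline W$, and its complement contains at least two elements of $\overline W{}'$. So it separates them.

All members of $\cC$ lie on the same side, say $Y_1$. Both assertions now follow from the inductive hypothesis for $X_1$, where in (1) we take $\tau=(\tau_1,\sigma_2)$ by Theorem~\ref{thm:sum}.
\end{proof}

\subsection{Cross ratios that determine a representation}

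The next lemma is a variant of the usual argument with cycle signatures; cf.~\cite[Section 2]{PvZ}.

\begin{lemma}\label{lem:cycles}
Let $B$ be a basis of an $\F_q$-representable matroid $X$, let $b\in B$, and let $U\subseteq E(X)-B$ lie in the fundamental cocircuit of $b$. There is a family $\cS$ of embedded $U_{2,4}$-minors, each deleting all but at most two elements of $U$, such that any two elements of $\cX_X$ that agree on all members of $\cS$ are equal.
\end{lemma}

\begin{proof}
Write a representation as $[I\,|\,A]$ with respect to $B$. The bipartite graph $\Gamma$ of nonzero entries of $A$ depends only on $X$ and $B$. The \emph{signature} of an oriented cycle is the alternating product of the entries along it. Signatures define a homomorphism $H_1(\Gamma,\mathbb Z)\to\F_q^\times$, which determines $A$ up to row and column scalings.

Every cycle is a sum of induced cycles on subsets of its vertex set. Each vertex of $U$ is adjacent to $b$, so an induced cycle with three or more vertices in $U$ avoids $b$. Cutting it at these vertices and joining the pieces to $b$ writes it as a sum of cycles with two vertices in $U$. Hence $H_1(\Gamma,\mathbb Z)$ is generated by the induced cycles with at most two vertices in $U$.

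Take such a cycle, contract the elements of $B$ outside it, and delete the other elements outside it. If its length is at least $6$, pivot on one of its edges and remove the pivot row and column. This shortens the cycle by $2$ and changes the signature by a sign. We end with a $2\times2$ matrix without zero entries, which represents an embedded minor that is independent of $A$. If this matrix is singular, then the signature is the same for all $A$. Otherwise the minor is $U_{2,4}$, and the signature is one of its cross ratios up to sign. Let $\cS$ consist of the minors of the latter kind.
\end{proof}

\section{The representations of a matroid with a near-plane minor}

Let $q\ge3$. A \emph{near-plane} is a matroid obtained from $\PG(2,q)$ by deleting $t\le\min\{2,q-2\}$ points. Near-planes are solid. For $t=0$ and $K=\F_q$, the following theorem is due to Geelen and Whittle \cite{GW}. We need the case of missing points and of other fields, so we give a proof.

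\begin{thm}\label{thm:stab}
A near-plane stabilizes every $3$-connected $\F_q$-representable matroid over every field $K$.
\end{thm}

The main step is to show that one hyperplane function of a coextension is forced by modular triples.

\begin{lemma}\label{lem:coext}
Let $Q$ be an $\F_q$-representable matroid of rank $4$ such that $G=Q/x$ is a near-plane. Consider two $K$-matrices representing $Q$ with the same first three rows, which vanish at $x$, and with last rows $h$ and $h'$. Then $h'=\alpha h+\ell$ on $E(G)$, where $\alpha\in K^\times$ and $\ell$ is a combination of the first three rows.
\end{lemma}

\begin{proof}
Fix an $\F_q$-representation of $Q$ in which $x$ has the vector $(0,1)$ and each $a\in S=E(G)$ has a vector $(v_a,g(a))\in\F_q^3\times\F_q$. This identifies $S$ with a set of $m=q^2+q+1-t$ points of $\PG(2,q)$.

For a linear form $\mu$ on $\F_q^3$, let $z(\mu)$ be the number of $a\in S$ with $g(a)=\mu(v_a)$. Summing over all $\mu$ gives
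\[
\sum z(\mu)=mq^2\qquad\text{and}\qquad\sum z(\mu)(z(\mu)-1)=m(m-1)q.
\]
So some $\mu$ satisfies $z(\mu)-1\ge(m-1)/q>q$. After subtracting $\mu$ from $g$, the zero set $Z$ of $g$ in $S$ has $q+k$ elements with $k\ge2$. It is not contained in a line of $G$, so it is a hyperplane of $Q$ that avoids $x$.

For distinct $a,a'\in S-Z$, let $w$ be the point $v_a/g(a)-v_{a'}/g(a')$. It lies on the line $aa'$ and differs from $a$ and $a'$. Call $a$ and $a'$ \emph{adjacent} if some line $\Lambda\ne aa'$ through $w$ contains two points $b,c$ of $Z$. In that case $a,a'\notin\Lambda$, and $H=\cl_Q(\{a,b,c\})$ contains $a'$. The hyperplanes $Z$, $H$, and $\cl_Q(\{x,b,c\})$ form a modular triple, and the function of the last one is the hyperplane function $f_\Lambda$ of $G$. Since $f_H$ vanishes at $a$ and $a'$, every $K$-matrix representing $Q$ satisfies
\begin{equation}\label{eq:ratio}
f_Z(a)/f_Z(a')=f_\Lambda(a)/f_\Lambda(a').
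\end{equation}

The adjacency graph on $S-Z$ is connected. Indeed, if $a$ and $a'$ are not adjacent, then each of the $q$ lines through $w$ other than $aa'$ contains at most one point of $Z$. So $aa'$ contains at least $k$ points of $Z$. At most $(q+k)/k$ lines through $a$ have this property, and each contains at most $q-k$ further points of $S-Z$. If the graph were disconnected, a vertex of a smallest component would have at least $|S-Z|/2$ non-neighbors. This would give
\[
q^2/k-k\ \ge\ (q^2+1-t-k)/2,
\]
that is, $2q^2/k-k\ge q^2+1-t$. But the left side is at most $q^2-2$ and the right side is at least $q^2-1$.

The right side of \eqref{eq:ratio} depends only on the first three rows. Hence the functions $f_Z$ of the two matrices are proportional on $S$. Since $x\notin Z$, each of them involves the last row with a nonzero coefficient, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
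Consider two $K$-representations of $M$ that agree on a near-plane $G$. By Theorem~\ref{thm:whittle}, there are three cases.

\textbf{Case 1:} $G=M\del y$. Then $M$ is a near-plane, and $y$ lies on two lines spanned by elements of $G$. So the vector of $y$ is determined up to a scalar.

\textbf{Case 2:} $G=M/x$. Lemma~\ref{lem:coext} applies.

\textbf{Case 3:} $G=M/x\del y$. If $M/x$ is simple, apply the previous two cases in turn. Otherwise $y$ is parallel in $M/x$ to an element $g$ of $G$. Choose matrices with the same first three rows, which represent $M/x$, and with last rows $h$ and $h'$. Lemma~\ref{lem:coext}, applied to $M\del y$ and to $M\del g$, gives $h'=\alpha h+\ell$ on $E(G)$ and $h'=\alpha'h+\ell'$ on $(E(G)-g)\cup y$. The set $E(G)-g$ spans $M$, since otherwise the triangle $\{x,y,g\}$ would be a cut. Hence $\alpha=\alpha'$ and $\ell=\ell'$, and the two representations are equal.
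\end{proof}

\begin{cor}\label{cor:unique}
Let $N=\PG(d,q)$, let $e\in E(N)$, and let $\nu\in\cX_N$. Let $N'$ be $N\del e$ with $d\in\{2,3\}$, or $N/e$ with $d=3$. Then every element of $\cX_{N'}$ is the image of $\nu|N'$ under an automorphism of $\F_q$.
\end{cor}

\begin{proof}
For $d=3$, the matroid $N/e$ simplifies to a plane, and $N\del e$ is $3$-connected with a plane minor, so Theorem~\ref{thm:stab} applies to it. For $d=2$, a representation identifies $N\del e$ with $\PG(2,q)$ minus a point $e'$. Two lines of $N\del e$ are disjoint exactly when both pass through $e$, and also exactly when both pass through $e'$. So sending $e$ to $e'$ extends the representation to $N$.
\end{proof}

\section{The conjecture of Geelen and Kapadia}\label{sec:GK}

For $q=2$ the conjecture follows from Tutte's theorem that matroids with no $U_{2,4}$-minor are binary. From now on let $q\ge3$.

A basis $Z$ is \emph{free} if $(Z-a)\cup b$ is a basis for all $a\in Z$ and $b\notin Z$. The following standard construction reverses circuit-hyperplane relaxation.

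\begin{lemma}\label{lem:tighten}
Let $L$ be an $\F_q$-representable matroid of rank $r\ge1$. Let $\cZ$ be a family of free bases with $|Z-Z'|\ge2$ for all distinct $Z,Z'\in\cZ$. Lowering the rank of each member of $\cZ$ by $1$ yields a matroid $L_\cZ$, provided that $E(L)\notin\cZ$. This matroid has no $U_{2,q+2}$- or $U_{q,q+2}$-minor.
\end{lemma}

\begin{proof}
The new function still increases by $0$ or $1$ when an element is added. The inequality $r(Y\cup a)+r(Y\cup b)\ge r(Y\cup\{a,b\})+r(Y)$ can only be affected if, say, $Y\cup a\in\cZ$. Then $Y\cup b$ is a basis outside $\cZ$, and both sides equal $2r-1$. So $L_\cZ$ is a matroid of rank $r$.

Every basis of $L_\cZ$ is a basis of $L$. Hence if an embedded minor $L_\cZ\del I/J$ is uniform, then it equals $L\del I/J$ and is $\F_q$-representable. Neither $U_{2,q+2}$ nor its dual is $\F_q$-representable.
\end{proof}

\subsection{A round counterexample}

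Let $d\ge2$ and $r=2(d+1)$. In $\PG(r-1,q)$, let $Z=\{e_1,\dots,e_r\}$ be the standard basis and let $\Theta$ be the set of points with no zero coordinate. Let $L_d$ be the restriction to $Z\cup\Theta$. Then $Z$ is a free basis of $L_d$, and we put $M_d=(L_d)_{\{Z\}}$. Since $q\ge3$, the vectors with no zero coordinate span any space $\F_q^m$.

\begin{lemma}\label{lem:torus}
The matroid $L_d|\Theta$ is $3$-connected and has a $\PG(d,q)$-minor.
\end{lemma}

\begin{proof}
A subspace of dimension $j$ contains at most $(q-1)^{j-1}$ of the $(q-1)^{r-1}$ points of $\Theta$. So if $\Theta$ is partitioned into two non-spanning sets, both have rank $r-1$ and $\lambda=r-2\ge2$. If one part spans, then $\lambda$ is the rank of the other part. As $L_d$ is simple, this proves $3$-connectivity.

Define $\pi\colon\F_q^{d+1}\times\F_q^{d+1}\to\F_q^{d+1}$ by $\pi(a,b)=a+b$. Its kernel is spanned by vectors $(a,-a)$ with no zero coordinate. Every element of $\F_q$ is a sum of two nonzero elements, so $\pi$ maps the vectors with no zero coordinate onto $\F_q^{d+1}$. Contracting a basis of $\ker\pi$ chosen from $\Theta$ and simplifying therefore gives $\PG(d,q)$.
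\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}~(1)]
Since $M_d|\Theta=L_d|\Theta$, the assertions about minors follow from Lemmas~\ref{lem:tighten} and~\ref{lem:torus}.

Suppose that two non-spanning sets cover $M_d$. Neither is $Z$, because $\Theta$ spans. So both are non-spanning in $L_d$, and there are nonzero linear forms whose product vanishes on $Z\cup\Theta$. Vanishing on $Z$ makes the product multilinear. A multilinear polynomial that vanishes on $(\F_q^\times)^r$ is zero, a contradiction. Thus $M_d$ is round.

Suppose that $M_d$ is represented over a field $K$. On a $\PG(2,q)$-minor of $M_d|\Theta$, the representation is the image of the defining representation of $L_d$ under an embedding $\varphi\colon\F_q\to K$. By Theorem~\ref{thm:stab}, the same holds on all of $\Theta$. Two vectors that have no zero coordinate and differ only in coordinate $i$ span a line through $e_i$. So in both $L_d$ and $M_d$, the element $e_i$ lies on two distinct lines spanned by $\Theta$. Its vector must therefore be a multiple of $\varphi(e_i)$. This makes $Z$ independent in $M_d$, a contradiction.
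\end{proof}

\begin{rem}\label{rem:sharp}
Take $d+1=q^2+q+1$. Compose $\pi$ with a linear map $\F_q^{d+1}\to\F_q^3$ that sends the unit vectors to the points of $\PG(2,q)$. By the two properties of $\pi$ above, the kernel of the composite is spanned by elements of $\Theta$. Contracting a basis of it gives a $\PG(2,q)$-minor of $M_d$ whose ground set $T$ lies in $Z$. The matroid $M_d$ is simple and round, hence $3$-connected, and $M_d\del e=L_d\del e$ for all $e\in T$. So the rank hypothesis in Theorem~\ref{thmB}~(2) cannot be dropped.
\end{rem}

\subsection{Counting counterexamples}

We now construct a highly connected matroid with many free bases. Its matrix is a diagonal perturbation of a pseudorandom matrix of low rank.

\begin{prop}\label{prop:many}
Let $q\ge4$ and $d,k\ge2$. For all large $n$, at least $2^{2^{\sqrt n}}$ matroids on a fixed $n$-element set are $k$-connected, have a $\PG(d,q)$-minor, and have no $U_{2,q+2}$- or $U_{q,q+2}$-minor.
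\end{prop}

\begin{proof}
Put $\theta=1-1/q$, and fix an integer $\kappa>k+1$ with $\theta^{\kappa-k-1}<1/5$. Let $t=\lceil(\kappa+1)\log_qn\rceil$ and $\gamma\in\F_q-\{0,1\}$. Split the ground set into $Z$ and $C$ with $|Z|=\lfloor n/2\rfloor$. Choose vectors $x_e\in\F_q^t$, one for each element $e$, independently and uniformly at random. Define a $Z\times C$ matrix by
\[
R_{zf}=1+(\gamma-1)\langle x_z,x_f\rangle^{q-1}\in\{1,\gamma\}.
\]
Its rank is at most $1+t^{q-1}$.

With probability at least $1-q^\kappa/n$, any $\kappa$ of the vectors $x_z$ with $z\in Z$ are linearly independent. Condition on such a choice, and fix a set $Y$ of at most $\kappa$ rows. The entries in these rows are independent random variables, and each takes any given value with probability at most $\theta$. So a column lies in a given subspace of $\F_q^Y$ of codimension $j$ with probability at most $\theta^j$. There are $O(n^\kappa)$ choices of $Y$ and the subspace. By Hoeffding's inequality and symmetry, we can fix $R$ with the following property:
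\begin{enumerate}
\item[($*$)] In any set $Y$ of at most $\kappa$ rows, a subspace of $\F_q^Y$ of codimension $j$ contains a proportion at most $\theta^j+o(1)$ of the columns. The same holds with rows and columns exchanged.
\end{enumerate}

Choose $Z_0\subseteq Z$ and $\Theta\subseteq C$ of the appropriate constant sizes, and overwrite the block $R[Z_0,\Theta]$ so that $[I\,|\,R[Z_0,\Theta]]$ represents $L_d$. The new matrix $R'$ has no zero entry and has rank $t'=(\log n)^{O(1)}$. Write $R'_{zf}=\langle u_z,v_f\rangle$ with $u_z,v_f\in\F_q^{t'}$.

Choose at least $n/3$ disjoint pairs $(z_i,f_i)\in(Z-Z_0)\times(C-\Theta)$. As $q\ge4$, we can pick $\delta_i\notin\{0,\pm R'_{z_if_i}\}$. Let $A$ be obtained from $R'$ by adding $\delta_i$ to each entry $(z_i,f_i)$, and let $L$ be the matroid of $[I\,|\,A]$. We have changed only $O(1)$ entries in each row and column, so $A$ also satisfies ($*$).

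\begin{claim}\label{claim:conn}
If $|Y|\le n/2$, then $\lambda_L(Y)\ge\min\{|Y|,k+2\}$.
\end{claim}

\begin{proof}
We have $\lambda_L(Y)=\rk A[Z\cap Y,C-Y]+\rk A[Z-Y,C\cap Y]$. If $|Z\cap Y|\le\kappa$ and $|C\cap Y|\le\kappa$, then ($*$) with $j=1$ shows that these ranks are $|Z\cap Y|$ and $|C\cap Y|$.

Otherwise, since $|Y|\le n/2$, either $|Z\cap Y|\ge\kappa$ and $|C-Y|\ge|C|/4$, or the same holds with $Z$ and $C$ exchanged. In the first case, restrict to $\kappa$ rows in $Y$. By ($*$), no subspace of dimension $k+1$ contains a quarter of the columns. So the first rank is at least $k+2$. The second case is symmetric.
\end{proof}

For a set $J$ of indices, let $Z_J$ be obtained from $Z$ by replacing $z_i$ with $f_i$ for all $i\in J$. Put $w_i=\delta_i^{-1}v_{f_i}u_{z_i}^{\mathsf T}$, a nonzero $t'\times t'$ matrix.

\begin{claim}\label{claim:free}
If $\sum_{i\in J}w_i=0$, then $Z_J$ is a free basis of $L$.
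\end{claim}

\begin{proof}
Identify elements with their vectors, and put $\psi(v)=\sum_{z\in Z}\langle u_z,v\rangle z$. Then $f_i=\psi(v_{f_i})+\delta_iz_i$, while $f=\psi(v_f)$ for the other $f\in C$. Substituting $z_i=\delta_i^{-1}(f_i-\psi(v_{f_i}))$ for $i\in J$ and using $\sum_{i\in J}w_iv=0$, we get
\[
\psi(v)=\sum_{z\in Z\cap Z_J}\langle u_z,v\rangle z+\sum_{i\in J}\delta_i^{-1}\langle u_{z_i},v\rangle f_i .
\]
Hence $Z_J$ spans the image of $\psi$, and so it spans $Z$ and is a basis. In this basis, each $\psi(v_f)$ has no zero coordinate.

Only two kinds of coordinate remain to be checked. For $i\notin J$, the coefficient of $z_i$ in $f_i$ is $R'_{z_if_i}+\delta_i$. For $i\in J$, the coefficient of $f_i$ in $z_i$ is $\delta_i^{-2}(\delta_i-R'_{z_if_i})$. Both are nonzero.
\end{proof}

Let $p$ be the characteristic of $\F_q$. The $w_i$ lie in an $\F_p$-space of dimension $D=(\log n)^{O(1)}$. By the Chevalley--Warning theorem, applied to $\sum\varepsilon_i^{p-1}w_i=0$, any $(p-1)D+1$ indices contain a nonempty set $J$ with $\sum_{i\in J}w_i=0$. So there are $\lceil\sqrt n\rceil$ disjoint sets of this kind, each of size at least $2$. By Claim~\ref{claim:free}, their unions give at least $2^{\sqrt n}$ free bases, any two of which differ in at least two elements.

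Each subfamily $\cZ$ of these bases gives a different matroid $L_\cZ$, and Lemma~\ref{lem:tighten} excludes the two uniform minors. Every member of $\cZ$ contains $Z_0$. So $(L_\cZ/(Z-Z_0))|\Theta=L_d|\Theta$, which has a $\PG(d,q)$-minor. Finally, $\lambda(Y)$ changes only if $Y$ or its complement is in $\cZ$, and then by at most $2$. So $L_\cZ$ is $k$-connected by Claim~\ref{claim:conn}.
\end{proof}

For $n\ge12$, at most $2^{n^3/4}$ matroids on $\{1,\dots,n\}$ are representable over some field \cite[Theorem 1.1]{Nelson}. Together with Proposition~\ref{prop:many}, this completes the proof of Theorem~\ref{thmA}.

\section{Gluing the representations of single-element minors}\label{sec:glue}

In this section we prove Theorem~\ref{thmB}. Assume its hypotheses, and write the geometry on $T$ as an embedded minor $N=M\del D/C$. Fix $\nu\in\cX_N$.

A \emph{step} is the deletion of an element of $T$ or, if $d=3$, the contraction of an element of $T$. We write $M_s$ and $N_s$ for the results of a step $s$. Each $M_s$ is $\F_q$-representable. By Corollary~\ref{cor:unique}, after applying a field automorphism we can choose
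\[
\rho_s\in\cX_{M_s}\qquad\text{with}\qquad\rho_s|N_s=\nu|N_s .
\]
The minors $M_s$ need not be $3$-connected, so $\rho_s$ need not be unique. We first identify the part of $M_s$ on which it is canonical, and then show that these parts fit together.

\subsection{Central minors}

A minor $X$ of $M$ is \emph{admissible} if it is obtained by at most two steps, of which at most one is a contraction. Let $N_X$ be the result of applying the same steps to $N$. Then $N_X$ has rank at least $3$ and has an embedded near-plane minor $G_X$.

Every non-spanning set of $N_X$ lies in a hyperplane of $N$, and three hyperplanes of $N$ miss at least $q^d-2q^{d-1}\ge8$ points. Hence
\begin{equation}\label{eq:three}
E(N_X)\text{ is not the union of three non-spanning sets of }N_X.
\end{equation}

Call $Y\subseteq E(X)$ \emph{small} if $\lambda_X(Y)\le2$ and $r_{N_X}(Y\cap T)\le2$. Suppose that $\lambda_X(Y)\le2$. By \eqref{eq:three}, one of $Y\cap T$ and $E(N_X)-Y$ spans $N_X$, and the other then has rank $\lambda_{N_X}(Y\cap T)\le\lambda_X(Y)$. Thus exactly one of $Y$ and its complement is small, and a small cut meets $T$ in a set of rank at most $1$ in $N_X$.

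In particular, $G_X$ lies in no small cut. We call a solid minor \emph{central in $X$} if it lies in no small cut, or equivalently if it is linked to $G_X$. Every solid minor is central in the $3$-connected matroid $M$.

Let $X$ be $M$ or some $M_s$, and let $W$ be an embedded $U_{2,4}$-minor that is central in $X$. For $u\in E(N_X)-E(W)$, let $X^u$ be $X\del u$ or $X/u$, according as $W$ deletes or contracts $u$. Call $u$ \emph{bad for $(X,W)$} if $X^u$ is admissible and $W$ is not central in $X^u$. The next proof is an uncrossing argument of the kind used for tangles.

\begin{lemma}\label{lem:bad}
The elements that are bad for $(X,W)$ form a set of rank at most $2$ in $N_X$.
\end{lemma}

\begin{proof}
If $u$ is bad, then $W$ lies in a small cut $Y$ of $X^u$. The set $Y\cup u$ is then small in $X$ and contains at least three elements of $W$. So it suffices to show that the union of two small sets $Y,Y'$, each containing at least three elements of $W$, is small.

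The set $Y\cap Y'$ contains two elements of $W$. If it were a cut, it would be a small cut in which $W$ lies. Hence $\lambda_X(Y\cap Y')\ge2$, and submodularity gives $\lambda_X(Y\cup Y')\le2$. By \eqref{eq:three}, the complement of $Y\cup Y'$ is not small. So $Y\cup Y'$ is small.
\end{proof}

\subsection{Compatibility and gluing}

\begin{prop}\label{prop:compatible}
Let $W$ be an embedded $U_{2,4}$-minor of $M$ that is a central minor of both $M_s$ and $M_{s'}$. Then $\rho_s|W=\rho_{s'}|W$.
\end{prop}

\begin{proof}
If $s$ and $s'$ remove the same element, then $s=s'$. Otherwise let $X$ and $N'$ be obtained from $M$ and $N$ by both steps. Put $\sigma=\rho_s|X$ and $\sigma'=\rho_{s'}|X$. Both restrict to $\nu|N'$.

\textbf{Case 1:} $X$ is admissible and $W$ is central in $X$. Then $\sigma$ and $\sigma'$ agree on $G_X$, which is linked to $W$. The assertion follows from Theorem~\ref{thm:stab} and Proposition~\ref{prop:linked}~(2).

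\textbf{Case 2:} The general case. Choose a basis $B'$ of $N'$ and an element $b\in B'$, so that $B=B'\cup C$ is a basis of $X$. Let $U$ be the set of elements of $N'$, other than $b$, outside $\cl_{N'}(B'-b)$. Then $U$ lies in the fundamental cocircuit of $b$ with respect to $B$. It consists of all but at most three of the $q^d$ points outside a hyperplane of $N$. Let $\cS$ be the family given by Lemma~\ref{lem:cycles}.

Suppose that $W'\in\cS$ is linked to $W$ in $X$. Then $W'$ is central in both $M_s$ and $M_{s'}$. By Lemma~\ref{lem:bad}, the elements that are bad for $(M_s,W')$ or for $(M_{s'},W')$ lie in two hyperplanes of $N$. These contain at most $2q^{d-1}$ elements of $U$. Moreover, $W'$ deletes all but at most two elements of $U$. Since $q\ge4$, we have
\[
q^d-3-2-2q^{d-1}>0 .
\]
So $W'$ deletes some $u\in U$ that is bad for neither pair. The minors $M_s\del u$ and $M_{s'}\del u$ are admissible, and $W'$ is central in both. Let $s''$ be the deletion of $u$. Applying Case 1 twice gives
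\[
\sigma|W'=\rho_{s''}|W'=\sigma'|W'.
\]

By Proposition~\ref{prop:linked}~(1), some $\tau\in\cX_X$ agrees with $\sigma'$ on the solid minors linked to $W$ and with $\sigma$ on all others. By the previous paragraph, $\tau$ agrees with $\sigma$ on every member of $\cS$. Hence $\tau=\sigma$, and so $\sigma|W=\tau|W=\sigma'|W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $V=M\del I/J$ be special. Let $T_V$ be the set of $u\in T-E(V)$ whose removal, in the way prescribed by $V$, is a step. If $d=3$, then $|T_V|\ge|T|-7>q+1$. If $d=2$, then $T_V=T\cap I$. In this case the nullity of $J\cup E(V)$ in $M$ is the corank $r^*(V)$, so
\[
|T_V|\ \ge\ q^2+q+1-r_M(T)-r^*(V)\ \ge\ q+5-r^*(V).
\]
We have $r^*(V)\le3$ unless $V\cong F_7$, which has corank $4$. Thus $T_V$ is never empty, and $|T_V|>q+1$ whenever $V$ has a $U_{2,4}$-minor.

We claim that there is a step $s$ such that $V$ is an embedded minor of $M_s$ and every embedded $U_{2,4}$-minor of $V$ is central in $M_s$. If $V$ has no such minor, any element of $T_V$ will do. Otherwise fix one, say $W$. By Lemma~\ref{lem:bad}, at most $q+1$ elements are bad for $(M,W)$. Let $s$ remove an element of $T_V$ that is not bad. Then $W$ is central in $M_s$. Inspection of the special matroids shows that any other $U_{2,4}$-minor of $V$ shares at least three elements with $W$. It is therefore linked to $W$, and is central as well.

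Taking $V=W$ in the claim, we can define $x_W=\rho_s|W$ for every embedded $U_{2,4}$-minor $W$ of $M$, using any step $s$ for which $W$ is central in $M_s$. By Proposition~\ref{prop:compatible}, $x_W$ does not depend on $s$. For a general special $V$ and the step $s$ from the claim, $\rho_s|V$ restricts to $x_W$ on every embedded $U_{2,4}$-minor $W$ of $V$. By Theorem~\ref{thm:colim}, $M$ is $\F_q$-representable.
\end{proof}

\subsection{Application to a conjecture of Geelen, Gerards, and Whittle}

\begin{proof}[Proof of Corollary~\ref{corC}]
The only excluded minor for $q=2$ is $U_{2,4}$, and those for $q=3$ are $U_{2,5}$, $U_{3,5}$, $F_7$, and $F_7^*$; see \cite{Oxley}. In both cases they have fewer elements than $\PG(2,q)$.

Let $q\ge4$. By Theorem~\ref{thm:sum}, an excluded minor $M$ is $3$-connected. All of its single-element deletions and contractions are $\F_q$-representable, while $M$ is not. Hence neither (1) nor (2) of Theorem~\ref{thmB} can hold.
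\end{proof}

\end{document}
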